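\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsfonts}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\g}{\mathfrak g}
\newcommand{\Aad}{A^{\mathrm{ad}}}
\numberwithin{equation}{section}

\begin{document}
\title{The string bracket of a punctured manifold without a symplectic model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{55P62, 55P50}
\keywords{Quillen model, Poincar\'e duality, cap product, string topology}
\begin{abstract}
We give a short proof of Lazarev's theorem that the reduced equivariant homology of the free loop space of a punctured simply-connected Poincar\'e duality space is a homotopy invariant graded Lie algebra. The proof works in an arbitrary minimal Quillen model, where a cap product identifies cyclic words with the derivations that kill the attaching cycle of the top cell.
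\end{abstract}
\maketitle

\section{Introduction}
In this paper we reprove the main theorem of Lazarev \cite{Laz}. Let $M$ be a simply-connected rational Poincar\'e duality space of dimension $n$, and let $\dot M$ be $M$ without its top cell. The theorem says that the reduced $S^1$-equivariant homology of the free loop space of $\dot M$ carries a Lie bracket of degree $2-n$, which is an oriented homotopy invariant of $M$.

The earlier approaches begin by finding a model in which Poincar\'e duality holds strictly. In \cite{Laz} this is a symplectic $C_\infty$-algebra, supplied by the obstruction theory of Hamilton and Lazarev \cite{HL,HL2}. One can use instead Stasheff's normal form \cite{Sta,Aubry} or the noncommutative Darboux theorem \cite{KS}. The parallel construction for closed manifolds in \cite{CEG} uses the models of Lambrechts and Stanley \cite{LS}. The bracket then comes from the noncommutative Hamiltonian formalism of \cite{Kon}. To see that it does not depend on the strict model one needs a comparison result as well, such as the uniqueness theorems of \cite{HL2} or \cite{Haj}.

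We use neither the existence nor the uniqueness of strict models, and no Hamiltonian calculus. Take any minimal Quillen model of $M$. It is obtained from a model $\g$ of $\dot M$ by killing a cycle $w$. Let $A$ be the enveloping algebra of $\g$, with augmentation ideal $I$ and adjoint module $\Aad$. We compute the kernel of the action map $I\otimes_A\Aad\to A$ in two ways. First, it is the complex of cyclic words, whose homology is the one we are interested in. Second, the cap product with $w$ identifies it with the complex of derivations of $A$ that kill $w$, and these form a Lie algebra. Homotopy invariance follows by repeating this computation with coefficients in the polynomial forms on an interval. We quote only Theorems \ref{quillen} and \ref{loops}. These are classical facts about arbitrary simply-connected spaces, and \cite{Laz} relies on them too.

The closest precedent is the case of a surface with one boundary circle. Kawazumi and Kuno \cite{KK} describe its Goldman bracket by duality with coefficients in the conjugation module, and Massuyeau and Turaev \cite{MT} use Fox calculus to avoid symplectic expansions. Our argument is a differential graded counterpart of these ideas. For a quadratic $w$, the Lie version of formula \eqref{eval} below is in Berglund and Madsen \cite{BM}. A cap product also underlies the Lie structure on the negative cyclic homology of a Calabi--Yau algebra \cite{TV}. Our contribution is to carry out the construction directly with the unnormalized attaching cycle, where it is natural and can be deformed.

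Section 2 states the topological input. Sections 3 and 4 contain the two computations of the kernel. The theorem is proved in section 5, where the bracket is also compared with that of \cite{Laz}.

\subsection{Notation and conventions}
The ground field is $k=\mathbb Q$; other fields of characteristic zero are reached by extension of scalars. Gradings are homological, and the Koszul sign rule applies to commutators, derivations, module maps and tensor products. We write $LV\subset TV$ for the free Lie algebra and the tensor algebra on $V$, and `dgla' for `differential graded Lie algebra'. For an algebra $A$ we put $A_\natural=A/(k+[A,A])$, where $[A,A]$ is the linear span of the commutators. The free loop space of $X$ is $\mathbb LX$, and $\bar H^{S^1}_\bullet(\mathbb LX)=H^{S^1}_\bullet(\mathbb LX)/H_\bullet(BS^1)$.

A Poincar\'e duality space $M$ has dimension $n\geq2$ and comes with a fundamental class. As in \cite{Laz}, $\dot M$ is its $(n-1)$-skeleton, so that rationally $M=\dot M\cup e^n$. We use only that $\dot M$ is simply-connected, that $H_i(\dot M)\to H_i(M)$ is bijective for $i<n$, and that $H_i(\dot M)=0$ for $i\geq n$. If $M$ is a closed manifold, the complement of a point has these properties.

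\section{Quillen models and free loop spaces}
\subsection{Two classical results}
For the first result see \cite{Qui}, \cite{BL} and \cite[Part IV]{FHT}.

\begin{theorem}\label{quillen}
A simply-connected space $X$ of finite rational type has a minimal Quillen model. This is a dgla $(LE,d)$, with $E$ in positive degrees, $E_i=H_{i+1}(X)$ and $dE\subset[LE,LE]$. Up to suspension signs, the quadratic part $E\to E\otimes E$ of $d$ is dual to the cup product. A map $f$ of such spaces is represented by a map of their minimal models whose linear part is $H_\bullet(f)$.
\end{theorem}

Since the generators have positive degree, a map of minimal models with bijective linear part is an isomorphism.

\begin{theorem}\label{loops}
For $X$ and $(LE,d)$ as above there is a natural isomorphism
\[\bar H^{S^1}_\bullet(\mathbb LX)\cong H_\bullet\big((TE)_\natural,d\big).\]
\end{theorem}

Indeed, both sides are the reduced cyclic homology of $(TE,d)$: the left by Goodwillie and Jones \cite{Goo,Jones}, the right by Feigin and Tsygan \cite{FT}. See \cite[Section 1]{BRZ} for this formulation.

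\subsection{The attaching cycle}\label{attach}
Let $V$ be a finite-dimensional vector space concentrated in positive degrees, with homogeneous basis $\{x_i\}$.

\begin{defi}
A homogeneous element $w\in[LV,LV]$ is \emph{nondegenerate} if its quadratic part, written in $TV$, is $\omega=\sum x_ix^i$, where $\{x^i\}$ is also a basis of $V$.
\end{defi}

Let $M$ be a simply-connected rational Poincar\'e duality space of dimension $n$. Since $H_{n-1}(M)\cong H^1(M)=0$, a minimal model of $M$ has the form $L(V\oplus ky)$, where $V$ lies in degrees $1,\dots,n-3$ and $y$, of degree $n-1$, is the fundamental class. For degree reasons $LV$ is a sub-dgla and contains the cycle
\[w=dy\in[LV,LV],\qquad |w|=n-2.\]
The quadratic part of $w$ is dual to the Poincar\'e pairing on $\bigoplus_{0<i<n}H^i(M)$, so $w$ is nondegenerate. Again for degree reasons, a model of the inclusion $\dot M\to M$ takes values in $LV$. Its linear part is a bijection onto $V$. Hence $LV$ is a minimal model of $\dot M$.

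\section{Cyclic words and the adjoint module}
Fix a dgla $\g=(LV,d)$ with $V$ finite-dimensional and in positive degrees, and with $dV\subset[\g,\g]$. Its enveloping algebra is $A=TV$. The augmentation ideal $I\subset A$ is free on $V$, both as a left and as a right graded $A$-module. Let $\Aad$ be the complex $A$ with the left differential graded $A$-module structure given by $g\cdot a=[g,a]$ for $g\in\g$. We define a complex $\Omega$ and a chain map $\mu:\Omega\to A$ by
\[\Omega=I\otimes_A\Aad,\qquad \mu(u\otimes a)=u\cdot a.\]
As a graded vector space $\Omega=V\otimes A$, and $\mu(x\otimes a)=[x,a]$ for $x\in V$.

The next result is the standard exact sequence for cyclic derivatives, cf.\ \cite[Section 2]{BRZ}. We prove it in a form that does not refer to the generators.

\begin{prop}\label{cyclic}
There is an isomorphism of complexes $B:A_\natural\to\ker\mu$ such that
\begin{equation}\label{B}
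B(g_1\cdots g_r)=\sum_{i=1}^r(-1)^{|g_1\cdots g_{i-1}||g_i\cdots g_r|}\,g_i\otimes g_{i+1}\cdots g_rg_1\cdots g_{i-1}
\end{equation}
for all $g_1,\dots,g_r\in\g$.
\end{prop}
\begin{proof}
Formula \eqref{B} defines a chain map $T\g\to\Omega$ which vanishes on $k$ and on commutators. To show that it descends to $A_\natural$ it is therefore enough to check that $B(\rho c)=0$, where $c\in T\g$ is a word and $\rho=gh-(-1)^{|g||h|}hg-[g,h]$ is a defining relation of the enveloping algebra. The terms in which a letter of $c$ comes first cancel, because $\rho=0$ in $A$. The others add up to
\[g\otimes[h,c]-(-1)^{|g||h|}h\otimes[g,c]-[g,h]\otimes c.\]
As the tensor product is taken over $A$, this equals $\rho\otimes c=0$.

Now write $\Omega=V\otimes A=\bigoplus_{r\geq1}V^{\otimes r}$, and let $z$ be the signed cyclic permutation of $V^{\otimes r}$ that moves the first letter to the end. In wordlength $r$ we have $\mu=1-z$. So in this wordlength $\ker\mu$ is the space of invariants of $\mathbb Z/r$, while $A_\natural$ is the space of coinvariants and $B=1+z+\dots+z^{r-1}$ is the norm map. The norm map is bijective in characteristic zero.
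\end{proof}

\section{Poincar\'e duality and derivations}
\subsection{The cap product}
Let $\Der A$ be the dgla of all derivations of $A$, with differential $[d,-]$. As a graded vector space it is $\Hom(V,A)$.

For $\theta\in\Der A$ let $\tilde\theta:I\to\Aad$ be the map of left $A$-modules that agrees with $\theta$ on $V$. For $g,h\in\g$, linearity over $A$ gives
\[\tilde\theta[g,h]=[\tilde\theta g,h]+(-1)^{|\theta||g|}[g,\tilde\theta h].\]
Hence $\tilde\theta$ agrees with $\theta$ on all of $\g$, and it is the only $A$-linear map that does so.

Multiplication $I\otimes_AI\to I^2$ is an isomorphism of complexes, both sides being $V\otimes I$. So $1\otimes\tilde\theta$ can be viewed as a map $I^2\to\Omega$.

\begin{defi}
The \emph{cap product} of $\theta\in\Der A$ and $w\in I^2$ is $\theta\cap w=(1\otimes\tilde\theta)(w)\in\Omega$. Explicitly, $\theta\cap uv=(-1)^{|\theta||u|}u\otimes\tilde\theta(v)$ for $u,v\in I$.
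\end{defi}

It satisfies two identities:
\begin{align}
d(\theta\cap w)&=[d,\theta]\cap w+(-1)^{|\theta|}\theta\cap dw&&\text{for }w\in I^2,\label{chain}\\
\mu(\theta\cap w)&=\theta(w)&&\text{for }w\in[\g,\g].\label{eval}
\end{align}
The first holds because $[d,\tilde\theta]$ is $A$-linear and agrees with $[d,\theta]$ on $\g$, so that it equals $\widetilde{[d,\theta]}$. The second holds because $\mu(\theta\cap uv)=(-1)^{|\theta||u|}u\cdot\tilde\theta(v)=\tilde\theta(uv)$, and $\tilde\theta=\theta$ on $\g$.

\subsection{Duality}
Let $w\in[\g,\g]$ be a nondegenerate cycle of degree $n-2$. The derivations $\theta$ with $\theta(w)=0$ form a sub-dgla $\Der_wA\subset\Der A$.

\begin{prop}\label{duality}
The map $\theta\mapsto\theta\cap w$ is a bijection $\Der_wA\to\ker\mu$ of degree $n-2$ which commutes with the differentials.
\end{prop}
\begin{proof}
By \eqref{chain} and \eqref{eval} it suffices to show that
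\[-\cap w:\Der A=\Hom(V,A)\longrightarrow V\otimes A=\Omega\]
is bijective. On both sides call the wordlength in $A$ the \emph{weight}. It is bounded in each degree. The cap product with a word of length $r$ raises weight by $r-2$. For the quadratic part $\omega=\sum x_ix^i$ of $w$ we have
\begin{equation}\label{leading}
\theta\cap\omega=\sum_i(-1)^{|\theta||x_i|}x_i\otimes\theta(x^i),
\end{equation}
and this is a bijection because $\{x_i\}$ and $\{x^i\}$ are bases. Thus $-\cap w$ is the sum of a weight-preserving bijection and terms that raise weight. In each degree it is inverted by a finite geometric series.
\end{proof}

\section{The string bracket and its homotopy invariance}
\subsection{The bracket on cyclic words}
By Propositions \ref{cyclic} and \ref{duality}, the equation
\[\xi_a\cap w=B(a)\]
defines a bijection $A_\natural\to\Der_wA$, $a\mapsto\xi_a$, of degree $2-n$ which commutes with the differentials. We transport the commutator of derivations along it:
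\begin{equation}\label{bracket}
\{a,b\}_w=B^{-1}\big([\xi_a,\xi_b]\cap w\big).
\end{equation}
With its degrees shifted by $2-n$, the complex $A_\natural$ is then a dgla isomorphic to $\Der_wA$. In particular $H_\bullet(A_\natural)$ is a graded Lie algebra with a bracket of degree $2-n$.

The maps $B$ and $\cap$ were characterized in terms of $\g$ alone. Therefore an isomorphism of dglas $\phi:\g\to\g'$ carries $\{\,,\}_w$ to $\{\,,\}_{\phi(w)}$.

\begin{prop}\label{homotopy}
Let $u\in[\g,\g]$ have degree $n-1$. Then $w$ and $w+du$ define the same bracket on $H_\bullet(A_\natural)$.
\end{prop}
\begin{proof}
All words in $du$ have length at least $3$, so $w+du$ is nondegenerate. Let $R=k[t,dt]$ be the algebra of polynomial forms on the interval, with $|t|=0$ and $|dt|=-1$. Extend $B$, $\mu$ and $\cap$ linearly over $R$. Proposition \ref{cyclic} and the identities \eqref{chain} and \eqref{eval} remain true. Consider the cycle
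\[W=w+d(tu)=w+t\,du+dt\,u\in R\otimes[\g,\g].\]
Give $t$ weight $0$ and $dt$ weight $1$. Weight is still bounded in each degree, and the cap product with $W-\omega$ raises it. So the proof of Proposition \ref{duality} applies to $W$ and the dgla $R\otimes\Der A$, and \eqref{bracket} defines a bracket $\{\,,\}_W$ on the complex $R\otimes A_\natural$. Setting $dt=0$ and $t=0$ or $t=1$ specializes it to $\{\,,\}_w$ or $\{\,,\}_{w+du}$ respectively.

Let $a,b\in A_\natural$ be cycles and write $\{a,b\}_W=p(t)+dt\,q(t)$, where $p$ and $q$ are polynomials with coefficients in $A_\natural$. This element is a cycle, so $p'(t)=dq(t)$, with $d$ acting on the coefficients. Hence
\[\{a,b\}_{w+du}-\{a,b\}_w=p(1)-p(0)=d\int_0^1q(s)\,ds.\qedhere\]
\end{proof}

\subsection{Equivariant homology of $\mathbb L\dot M$}
\begin{theorem}[Lazarev]\label{main}
Let $M$ be a simply-connected rational Poincar\'e duality space of dimension $n$. Then $\bar H^{S^1}_\bullet(\mathbb L\dot M)$ is a graded Lie algebra with a bracket of degree $2-n$. An orientation-preserving homotopy equivalence $f:M\to N$ of such spaces, or even a rational one, gives an isomorphism of graded Lie algebras $\bar H^{S^1}_\bullet(\mathbb L\dot M)\cong\bar H^{S^1}_\bullet(\mathbb L\dot N)$.
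\end{theorem}
\begin{proof}
Take any minimal model $L(V\oplus ky)$ of $M$. By subsection \ref{attach}, $\g=LV$ is a minimal model of $\dot M$ and $w=dy$ is a nondegenerate cycle. Theorem \ref{loops} identifies $\bar H^{S^1}_\bullet(\mathbb L\dot M)$ with $H_\bullet(A_\natural)$, and \eqref{bracket} provides the bracket.

Take any minimal model $L(V'\oplus ky')$ of $N$ and put $w'=dy'$. A model $\phi:L(V\oplus ky)\to L(V'\oplus ky')$ of $f$ has bijective linear part. For degree reasons it restricts to an isomorphism $LV\to LV'$. Since $f$ preserves the fundamental class, $\phi(y)=y'+u$ with $u\in[LV',LV']$. Thus $\phi(w)=w'+du$, and $\phi$ carries $\{\,,\}_w$ to $\{\,,\}_{w'+du}$. By Proposition \ref{homotopy} the latter agrees with $\{\,,\}_{w'}$ on homology.
\end{proof}

\begin{rem}
Taking $f$ to be the identity shows that the Lie algebra does not depend on the minimal model. To compare it with that of \cite{Laz} we may therefore use the model chosen there, in which $w=\omega$ is quadratic. In this model $\Der_wA$ is the dgla of symplectic derivations. By \eqref{B} we have $B(a)=\sum x_i\otimes\partial a/\partial x_i$, where $\partial/\partial x_i$ is the cyclic derivative. So \eqref{leading} gives $\xi_a(x^i)=\pm\,\partial a/\partial x_i$; that is, $\xi_a$ is the Hamiltonian vector field of $a$. Hence \eqref{bracket} is the string bracket of \cite{Laz}, up to the conventional normalization of Hamiltonian vector fields.
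\end{rem}

\begin{example}
For $M=S^3\times S^3$ we have $A=k\langle p,q\rangle$ with $|p|=|q|=2$, $d=0$ and $w=pq-qp$. Then $\xi_a(q)=\partial a/\partial p$ and $\xi_a(p)=-\partial a/\partial q$. We obtain Kontsevich's Lie algebra of cyclic words \cite{Kon} modulo constants. The words $p^2$, $pq$, $q^2$ span a copy of $\mathfrak{sl}_2$.
\end{example}

\begin{rem}
The other result discussed in \cite{Laz} is Stasheff's theorem \cite{Sta,Aubry} that $M$ has a minimal model with $dy=\omega$. We did not need it, but the usual change of generators recovers it from \eqref{eval}. Let $w_r$, of length $r\geq3$, be the shortest nonzero component of $w-\omega$. Since $V$ generates $\g$, we can write $w_r=\sum[x_i,c_i]$ with $c_i\in\g$ of length $r-1$ and degree $|x^i|$. By \eqref{eval} and \eqref{leading}, the derivation $x^i\mapsto c_i$ sends $\omega$ to $w_r$. So the automorphism $x^i\mapsto x^i-c_i$, $y\mapsto y$ sends $w$ to $\omega$ plus words of length greater than $r$. Conjugate $d$ by this automorphism and repeat. The process stops because words of degree $n-2$ have length at most $n-2$.
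\end{rem}

\end{document}
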